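# Kinetic Theory of the Enhanced Gravitational Effects of Radiation and Multimessenger Implications

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coupling to the determinant of the energy-momentum tensor changes how strongly radiation gravitates. Its scale-free version has been proposed as a way to ease the Hubble tension, with photon and neutrino couplings limited to $|\lambda_{\gamma,\nu}|\lesssim0.1$. We extend this theory from perfect fluids to gases with arbitrary distribution functions, to all orders in the coupling. The particles follow geodesics of an optical metric. For every algebraic coupling to the energy-momentum tensor, the gravitating enthalpy of thermal radiation is multiplied by exactly $c^{-3}$, where $c$ is the speed of its quanta relative to gravitational waves. We derive the collisionless Boltzmann hierarchy of the scale-free model. The isotropic gas is linearly stable for both signs of the coupling, and causal if and only if $\lambda\ge0$. After bounding the screening by ambient radiation, we obtain $-1.1\times10^{-14}\lesssim\lambda_\gamma\lesssim2.6\times10^{-15}$ from GW170817 and $|\lambda_\nu|\lesssim10^{-9}$ from the TXS 0506+056 association. These limits are thirteen and eight orders of magnitude stronger than the previous ones, and they exclude the scale-free model as a remedy for the Hubble tension. Steeper power laws can pass these tests, but by recombination they act as an ordinary shift of $N_{\rm eff}$, which we compute.

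## I. Introductory remarks and aims

In general relativity (GR), radiation and nonrelativistic matter gravitate with the same strength. This equality can be broken by adding to the action a scalar function of the energy-momentum tensor (EMT), such as its trace [1] or its square. A scale-independent function of the square, for instance, can imitate extra relativistic species [2].

Azri and Nasri [3] introduced couplings to $D=|\det T|/|\det g|$. Azri, Gültekin and Tee [4] applied them to cosmology under the name *enhanced gravitational effects of radiation* (EGER). They showed that a term $\lambda_{\rm r}D_{\rm r}^{1/4}$ multiplies the gravitational source of a radiation fluid by $1+3^{1/4}\lambda_{\rm r}$. They obtained $|\lambda_{\rm r}|\le0.11$ from big bang nucleosynthesis (BBN). One of their fits to the cosmic microwave background (CMB) and distance data prefers $\lambda_\gamma=0.040$ and $\lambda_\nu=-0.027$, and lowers the Hubble tension to $3.5\sigma$. We know of no stronger limits on these couplings.

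The equations of Ref. [4] are derived for perfect fluids. They do not determine how the anisotropic stress evolves or how an individual quantum moves, although neutrinos and photons stream freely for most of cosmic history. Couplings of this type are equivalent to matter interactions within GR [5]. It has been argued that particle physics must therefore constrain them [6], and replied that they concern only macroscopic matter [7]. Kinetic theory allows a test in which the EMT remains a macroscopic, coarse-grained quantity.

Several ideas that we use come from other settings. In $T\bar T$-deformed theories, a stress-tensor interaction acts as a state-dependent metric and changes signal speeds in a thermal state [8]. The root-$T\bar T$ deformation and ModMax electrodynamics are superluminal for one sign of the coupling [9, 10]. A photon bath also slows light slightly in quantum electrodynamics [11]. Our linearized equations have the structure of Landau's quasiparticle theory, whose relativistic form and causality conditions are studied in Refs. [12, 13]. GW170817 has been used to limit disformal photon couplings [14].

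Here we construct the kinetic theory of EGER. Its central consequence is that the enhancement fixes the speed $c_{\rm r}$ of the quanta,

$$
c_{\rm r}=\left(1+3^{1/4}\lambda_{\rm r}\right)^{-1/3},\tag{1}
$$

in units where gravitational waves have unit speed. The best fit of Ref. [4] has $c_\gamma=0.983$, so the light from GW170817 would have arrived about two million years after the gravitational waves.

We assume throughout that the determinant term belongs to the action and is built from the coarse-grained EMT of each species. Our limits do not apply if the rescaled sources are instead simply postulated alongside the standard Boltzmann equations.

Section II treats a general coupling. Section III gives the optical metric, Boltzmann hierarchy and causality condition of the scale-free model. Section IV derives the limits and extends them to power laws, and Sec. V concludes.

## II. Kinetic description of the enhanced gravitational effects of radiation

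### A. The action of a gas and the optical metric

We set $8\pi G=1$ and use the signature $(-+++)$. A species is a smooth ensemble of worldlines $x^\mu(\tau)$ with momenta $P_\mu$, multipliers $e>0$ and number measure $dN$. For any scalar $W$ built algebraically from the metric and the EMT, the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{R-2\Lambda}{2}+W(g,T)\right]+\int dN\!\int d\tau\left[P_\mu\dot x^\mu-\frac e2\left(g^{\mu\nu}P_\mu P_\nu+m^2\right)\right].\tag{2}
$$

As in Refs. [3, 4], $T_{\mu\nu}$ is obtained by varying the unmodified matter action with respect to the metric:

$$
T_{\mu\nu}=\frac1{\sqrt{-g}}\int dN\!\int d\tau\;e\,P_\mu P_\nu\,\delta^4\big(x-x(\tau)\big).\tag{3}
$$

This is a positive definite quadratic form unless all the momenta at $x$ lie in a hyperplane. In particular, it is invertible wherever a thermal background is present.

Let $W^{\mu\nu}=\partial W/\partial T_{\mu\nu}$. A variation of the worldline variables changes the interaction by $\int d^4x\,W^{\mu\nu}\delta(\sqrt{-g}\,T_{\mu\nu})$. This equals the variation of $\int dN d\tau\,e\,W^{\mu\nu}P_\mu P_\nu$ with $W^{\mu\nu}(x)$ treated as an external field. The particles therefore see the inverse metric

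$$
\tilde g^{\mu\nu}=g^{\mu\nu}-2W^{\mu\nu},\tag{4}
$$

and obey

$$
\dot x^\mu=e\,\tilde g^{\mu\nu}P_\nu,\qquad \dot P_\mu=-\frac e2\,\partial_\mu\tilde g^{\alpha\beta}P_\alpha P_\beta,\qquad \tilde g^{\mu\nu}P_\mu P_\nu=-m^2.\tag{5}
$$

We call $\tilde g$ the optical metric and work on the branch connected to GR, where it is Lorentzian. The flow (5) is Hamiltonian, so the distribution function $\mathcal F(t,x^i,P_i)$ is constant along it in the absence of collisions.

When the metric is varied, the density $\sqrt{-g}\,T_{\mu\nu}$ stays fixed. The field equations are then $G_{\mu\nu}+\Lambda g_{\mu\nu}=\Theta_{\mu\nu}$, summed over species, with

$$
\Theta_{\mu\nu}=T_{\mu\nu}-2\frac{\partial W}{\partial g^{\mu\nu}}+Bg_{\mu\nu},\qquad B=W-W^{\alpha\beta}T_{\alpha\beta}.
$$

A scalar $W$ depends only on the matrix $g^{\mu\alpha}T_{\alpha\nu}$, which implies $g^{\mu\alpha}\partial W/\partial g^{\alpha\nu}=W^{\mu\alpha}T_{\alpha\nu}$. Using (3) and (5), we find

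$$
\Theta^\mu{}_\nu=\tilde g^{\mu\alpha}T_{\alpha\nu}+B\,\delta^\mu_\nu=\frac1{\sqrt{-g}}\int d^3P\;\mathcal F\,\frac{dx^\mu}{dt}P_\nu+B\,\delta^\mu_\nu.\tag{6}
$$

From now on, $\rho$ and $p$ denote the density and pressure of this gravitating tensor.

For $W=f(D)$ we have $W^{\mu\nu}=Df'(T^{-1})^{\mu\nu}$ and $B=f-4Df'$. Hence

$$
\tilde g^{\mu\nu}=g^{\mu\nu}-\frac\beta2h^{\mu\nu},\qquad h^{\mu\nu}=D^{1/4}(T^{-1})^{\mu\nu},\qquad \beta=4D^{3/4}f'(D).\tag{7}
$$

The tensor $h$ is positive definite, and it is unchanged when $T$ is multiplied by a constant. In the scale-free model, where $\beta$ is constant, today's dilute CMB therefore refracts light as strongly as the primordial photon gas did.

To first order in $W$, Eq. (4) does not depend on the use of worldlines. A weak Maxwell or Dirac wave adds some $\delta T_{\mu\nu}$ to the coarse-grained EMT, and so adds $\int\sqrt{-g}\,W^{\mu\nu}\delta T_{\mu\nu}$ to the action. By the definition of the EMT, this is the same as shifting $g^{\mu\nu}$ by $-2W^{\mu\nu}$ in the free action of the wave.

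### B. Thermal radiation and its gravitational strength

For an isotropic massless gas, $\tilde g$ is isotropic in the rest frame. The mass shell is then $E=c|\mathbf P|$, with one speed $c$ for all energies. Equation (6) gives

$$
\rho=\varepsilon-B,\qquad p=\frac\varepsilon3+B,\qquad \varepsilon=c\int d^3P\,\mathcal F\,|\mathbf P|.\tag{8}
$$

To identify the thermal state, choose $\tau=t$ in (2). The Hamiltonian density is

$$
\int d^3P\,\mathcal F\left(E+\tfrac e2\,g^{\mu\nu}P_\mu P_\nu\right)-W.
$$

It is stationary with respect to $E$ and $e$, and its stationary value is $\rho$. Varying $\mathcal F$ and using the mass shell therefore gives $\delta\rho=\int d^3P\,E\,\delta\mathcal F$.

Maximizing the entropy at fixed energy now yields the occupation numbers $[\exp(c|\mathbf P|/\vartheta)\mp1]^{-1}$, where $\vartheta$ is the temperature. A rescaling of the integration variable in (8) gives $\varepsilon=c^{-3}\rho_{\rm std}(\vartheta)$, with $\rho_{\rm std}$ the usual blackbody density. The entropy density acquires the same factor. Since $B$ cancels in the enthalpy,

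$$
\boxed{\;\rho+p=c^{-3}\,(\rho+p)_{\rm std}\;}\tag{9}
$$

for every $W$ and at any coupling strength. No coupling of the form (2) can change the contribution of thermal radiation to $\dot H$ while leaving its quanta on the light cone.

At fixed $\mathcal F$, instead of fixed temperature, the factor is $c$. A similar difference of weights occurs between density-based and pressure-based fluid actions [15]. For the CMB, the measured quantity is the temperature.

As a check, take $f\propto D^n$ to first order. Then $D^{1/4}=3^{-3/4}\rho_{\rm std}$, and (7) gives $1-c=3^{-3/4}\beta=4nf/\rho_{\rm std}$. With $B=(1-4n)f$, Eq. (8) becomes

$$
\rho=\rho_{\rm std}+(16n-1)f,\qquad \rho+p=\tfrac43\rho_{\rm std}+16nf.\tag{10}
$$

These are precisely the sources in the two power-law Friedmann equations of Ref. [4].

## III. Cosmological dynamics of the scale-free model

### A. Exact optical metric and background evolution

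Let $f=\beta D^{1/4}$ with $\beta\ne0$ constant. Then $B=0$ and

$$
\Theta_{\mu\nu}=T_{\mu\nu}-\phi\,g_{\mu\nu},\qquad \phi=\tfrac12\beta D^{1/4}.\tag{11}
$$

Because $T$ is positive definite, it is diagonal in some orthonormal frame. In that frame $\Theta_{\mu\nu}={\rm diag}(\rho,p_1,p_2,p_3)$, with $\rho,p_i>0$ on our branch, and $T_{\mu\nu}={\rm diag}(\rho-\phi,\,p_i+\phi)$. The definition of $\phi$ becomes

$$
\left(\frac2\beta\right)^4=\left|\frac\rho\phi-1\right|\,\prod_{i=1}^3\left|\frac{p_i}\phi+1\right|.\tag{12}
$$

Positivity of $T$ requires $0<\phi<\rho$ if $\beta>0$, and $-\min p_i<\phi<0$ if $\beta<0$. On either interval, every factor in (12) decreases strictly with $|\phi|$, and the product runs from infinity to zero. There is thus exactly one root, and it is simple. The gravitating tensor determines the optical metric uniquely, with principal speeds

$$
c_i^2=-\frac{\tilde g^{ii}}{\tilde g^{00}}=\frac{1-\phi/\rho}{1+\phi/p_i}.\tag{13}
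$$

This holds for any anisotropy and any particle mass.

For isotropic radiation $p_i=\rho/3$, and we obtain

$$
\frac\phi\rho=\frac{1-c^2}{1+3c^2},\qquad D^{1/4}=3^{-3/4}\,\frac{4\sqrt c\,\rho}{1+3c^2},\qquad \beta=\frac{3^{3/4}}2\,\frac{1-c^2}{\sqrt c}.\tag{14}
$$

The last relation is monotonic, so $c$ is a constant fixed by $\beta$. In a flat Friedmann universe the comoving momenta are conserved, and $\rho\propto a^{-4}$ for any isotropic spectrum.

In local equilibrium, $\Theta_{\mu\nu}$ is $c^{-3}$ times the usual radiation-fluid tensor. The nonlinear fluid equations of Ref. [4] are therefore recovered exactly when $c^{-3}=1+3^{1/4}\lambda$, which is Eq. (1). As $\beta$ runs over the real line, $\lambda$ covers the whole range $\lambda>-3^{-1/4}$ in which the fluid has positive energy.

The two parameters have the same sign, and $\beta=\lambda+O(\lambda^2)$. They differ at second order because the fluid and particle expressions for $T_{\mu\nu}$ agree only on the unmodified equations of motion.

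### B. Linear perturbations and the Boltzmann hierarchy

Consider a massless species in the metric $ds^2=a^2[-(1+2\Psi)d\eta^2+(1-2\Phi)d\mathbf x^2]$. Let $\Theta_{\mu\nu}$ have density contrast $\delta$, velocity $\mathbf v$ and traceless stress $\rho\,\Pi_{ij}$.

Equation (12) is symmetric in the $p_i$, and $\sum p_i=\rho$. Hence $\phi/\rho$ is unperturbed at first order, and (13) gives

$$
\delta\ln c_i=\frac12\,\frac{\phi}{p+\phi}\,3\Pi_i=\frac98(1-c^2)\,\Pi_i,
$$

where $\Pi_i$ are the eigenvalues of $\Pi_{ij}$. A boost by $\mathbf v$ adds $(1-c^2)\,\mathbf v\cdot\mathbf P$ to the energy. A particle moving in the direction $\mathbf n$ thus has local energy

$$
E=c|\mathbf P|(1+U),\qquad U=(1-c^2)\left[\frac{\mathbf v\cdot\mathbf n}{c}+\frac98\,\Pi_{ij}n^in^j\right].\tag{15}
$$

Let $q=a|\mathbf P|$, with $\mathbf P$ the momentum in the local frame. The Hamiltonian in conformal time is $cq(1+\Psi+U)$, which gives $d\ln q/d\eta=\Phi'-c\,\mathbf n\cdot\nabla(\Psi+U)$. Define the brightness perturbation $\Delta$ by $\int q^3\mathcal F\,dq=(1+\Delta)\int q^3\bar{\mathcal F}dq$, and put $F=\Delta+4U$. Integrating the Liouville equation against $q^3$, we find

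$$
\Delta'+c\,\mathbf n\cdot\nabla(F+4\Psi)=4\Phi'.\tag{16}
$$

To close this equation, we evaluate the energy, momentum and stress from (6). With brackets denoting the average over $\mathbf n$,

$$
\delta=\langle\Delta\rangle=\langle F\rangle,\qquad \tfrac43\,c\,v_i=\langle n_i\Delta\rangle,\qquad \Pi_{ij}=\left\langle\left(n_in_j-\tfrac13\delta_{ij}\right)F\right\rangle.\tag{17}
$$

The last relation includes the perturbation of the group velocity. Its contribution to the stress is $\int d^3P\,\bar{\mathcal F}P_j\,\partial(c|\mathbf P|U)/\partial P_i=4\rho\langle n_in_jU\rangle$, after an integration by parts.

Denote the part of multipole order $\ell$ by a superscript. Equations (15) and (17) give

$$
\Delta^{(1)}=4c\,\mathbf v\cdot\mathbf n,\qquad F^{(1)}=\frac4c\,\mathbf v\cdot\mathbf n,\qquad F^{(2)}=\frac{15}2\Pi_{ij}n^in^j,\qquad 4U^{(2)}=\frac35(1-c^2)F^{(2)}.
$$

Therefore

$$
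\Delta^{(\ell)}=b_\ell F^{(\ell)},\qquad b_1=c^2,\qquad b_2=\frac{2+3c^2}5,\qquad b_\ell=1\ \text{ otherwise}.\tag{18}
$$

The value of $b_1$ is the one required by Lorentz invariance in quasiparticle theory [12], while $b_2$ is specific to the determinant.

For scalar modes, expand $F$ in Legendre multipoles with the conventions of Ref. [16]. Then $F_0=\delta$, $F_1=4\theta/(3ck)$ and $F_2=2\sigma$, and (16) becomes

$$
\begin{aligned}
\delta'&=-\tfrac43\theta+4\Phi',\\
\theta'&=k^2\left(\tfrac14\delta-\sigma+\Psi\right),\\
\frac{2+3c^2}{5}\,\sigma'&=\tfrac4{15}\theta-\tfrac3{10}\,ckF_3,\\
F_\ell'&=\frac{ck}{2\ell+1}\left[\ell F_{\ell-1}-(\ell+1)F_{\ell+1}\right],\qquad \ell\ge3.
\end{aligned}\tag{19}
$$

This hierarchy is exact in the coupling. Its first two lines are the equations found in Ref. [4], and they contain no $c$. This is why the fluid treatment, in which sound always travels at $1/\sqrt3$, does not reveal the change of speed.

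Every higher equation is modified at first order in $\lambda$, and so are the initial conditions. The adiabatic mode in the radiation era has $\delta=-2\Psi$ and $\theta=k^2\eta\Psi/2$, so that $\sigma_\nu=(k\eta)^2\Psi/[3(2+3c_\nu^2)]$. Let $R_\nu$ be the neutrino fraction of the gravitating density. The Einstein equation $(k\eta)^2(\Phi-\Psi)=6R_\nu\sigma_\nu$ then gives

$$
\Phi=\left(1+\frac{2R_\nu}{2+3c_\nu^2}\right)\Psi.\tag{20}
$$

### C. Stability and causality

Well inside the horizon, the metric perturbations in (16) can be dropped. Multiplying by $2F$ and averaging over directions gives the conservation law

$$
Q'+\nabla\cdot\mathbf J=0,\qquad Q=\sum_\ell b_\ell\left\langle(F^{(\ell)})^2\right\rangle,\qquad \mathbf J=c\,\langle\mathbf nF^2\rangle.\tag{21}
$$

All the $b_\ell$ are positive, so $\int Q\,d^3x$ is a conserved positive norm. The isotropic gas has no growing mode for any value of $\beta$.

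To bound the flux along an arbitrary axis, define $y_\ell\ge0$ by $(2\ell+1)y_\ell^2=\langle(F^{(\ell)})^2\rangle$. The direction cosine connects only the spherical harmonics $(\ell-1,m)$ and $(\ell,m)$, with matrix element $[(\ell^2-m^2)/(4\ell^2-1)]^{1/2}$. The Cauchy–Schwarz inequality then gives $|\mathbf J|\le2c\sum_{\ell\ge1}\ell\,y_{\ell-1}y_\ell$. With the coefficients (18), it follows that

$$
\begin{aligned}
Q-|\mathbf J|\ \ge\ &(y_0-cy_1)^2+2(cy_1-y_2)^2+3(cy_2-y_3)^2\\
&+\sum_{\ell\ge4}\ell\left[(y_{\ell-1}-y_\ell)^2+2(1-c)\,y_{\ell-1}y_\ell\right].
\end{aligned}\tag{22}
$$

For $c\le1$ the right-hand side is nonnegative. The integral of $Q$ over a ball that shrinks at unit speed then cannot increase. Thus no disturbance, including any collective mode, leaves the light cone.

For $c>1$, take $F$ with azimuthal number $|m|\ge3$ about the $x^3$ axis and depending on position only through $x^3$. Then $\Delta=F$, and (16) is free transport at velocity $cn^3$, which exceeds unity for directions near the axis.

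The linearized theory is therefore **causal if and only if $\lambda\ge0$**. The best-fit value $\lambda_\nu=-0.027$ of Ref. [4] gives $c_\nu=1.012$ and violates this condition. We do not impose the condition in what follows.

## IV. Analysis of the multimessenger constraints

### A. Methodology

Equation (1) cannot be compared directly with arrival times. A signal crosses starlight or supernova neutrinos as well as the relic background, and it contributes to the determinant itself. We first bound how much this radiation can reduce the effect.

Let $\bar T={\rm diag}(\bar\rho,\bar p,\bar p,\bar p)$ be a reference tensor with $w=\bar p/\bar\rho$, and suppose that, as quadratic forms,

$$
\bar T\le T\le\kappa\,\bar T.\tag{23}
$$

In a basis where $\bar T$ is the identity and $T$ is diagonal, the entries $t_a$ of $T$ lie in $[1,\kappa]$. The entries of $h$ relative to those of $\bar h$ are

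$$
\frac{(t_0t_1t_2t_3)^{1/4}}{t_a}\ge t_a^{-3/4}\ge\kappa^{-3/4}.
$$

Hence

$$
h\ge\kappa^{-3/4}\,\bar h,\qquad \bar h={\rm diag}\left(w^{3/4},w^{-1/4},w^{-1/4},w^{-1/4}\right).\tag{24}
$$

Now compare $\tilde g^{\mu\nu}$ with $g^{\mu\nu}-\frac12\beta\kappa^{-3/4}\bar h^{\mu\nu}$. The latter lies between $\tilde g^{\mu\nu}$ and $g^{\mu\nu}$, so it is Lorentzian. Its null speed is given by

$$
c_*^2=\frac{2-\beta\kappa^{-3/4}w^{-1/4}}{2+\beta\kappa^{-3/4}w^{3/4}}.\tag{25}
$$

Lowering an inverse metric widens its cone of timelike covectors and narrows the dual cone of rays. Every ray therefore has speed $V\le c_*<1$ if $\beta>0$, and $V\ge c_*>1$ if $\beta<0$. This statement is exact. It shows that delays on different parts of a path cannot cancel, so we may discard any part where the environment is uncertain.

Since $c_*$ is monotonic in $\beta$, it suffices to locate the limit at small coupling, where

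$$
|1-V|\ \ge\ \frac{|\beta|}4\,\kappa^{-3/4}\left(w^{3/4}+w^{-1/4}\right)\ \ge\ 3^{-3/4}\kappa^{-3/4}|\beta|.\tag{26}
$$

The last step uses the minimum at $w=1/3$. A background that has become nonrelativistic thus refracts more strongly than a relativistic one.

If $T=\bar T+X$, where $X$ describes relativistic particles of energy density $\rho_x$ and any angular distribution, we may take

$$
\kappa=1+{\rm tr}\,(\bar T^{-1}X)=1+\rho_x\left(\frac1{\bar\rho}+\frac1{\bar p}\right).\tag{27}
$$

For a single beam parallel to the ray, the Sherman–Morrison formula shows that the first inequality in (26) is an equality. The exponent $3/4$ is therefore optimal.

We use the following published inputs.

1. GW170817 and GRB 170817A give $-3\times10^{-15}\le(v_{\rm GW}-v_\gamma)/v_\gamma\le7\times10^{-16}$. This assumes a distance of 26 Mpc and an emission lag between 0 and 10 s. The peak gamma-ray flux was $(7.3\pm2.5)\times10^{-7}\,{\rm erg\,cm^{-2}s^{-1}}$ [17].
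2. The neutrino IceCube-170922A is associated, at about $3\sigma$, with a flare of TXS 0506+056 [18]. A ten-day window gives $|v_\nu-v_\gamma|\lesssim10^{-11}$ [19].
3. The extragalactic background light and the diffuse supernova neutrinos have densities of about $0.013$ and $0.025\,{\rm eV\,cm^{-3}}$ [20]. That of the CMB is $0.26\,{\rm eV\,cm^{-3}}$.

We evaluate $\kappa$ with the standard densities. This is harmless at larger couplings, since hiding $|\beta|\sim10^{-2}$ from either measurement would require $\kappa>10^{11}$ along essentially the whole path.

### B. Results

#### 1. Photons

Take $\bar T$ to be the CMB tensor, so that $\kappa=1+4\rho_x/\bar\rho$. We discard the first and last 5% of the path. On the remainder, the contributions to $\rho_x/\bar\rho$ are as follows.

- The burst contributes less than $10^{-4}$ at Earth, and hence less than $0.04$ by the inverse-square law.
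- The background light contributes about $0.05$.
- A galaxy of $10^{11}L_\odot$ contributes less than $10^{-3}$ beyond 1 Mpc.

We allow $\rho_x\le0.15\,\bar\rho$, so $\kappa\le1.6$. The path average of (26) is then at least $0.9\times4.8^{-3/4}|\beta_\gamma|>0.27|\beta_\gamma|$. Since $\beta=\lambda$ at the resulting accuracy,

$$
\boxed{\;-1.1\times10^{-14}\lesssim\lambda_\gamma\lesssim2.6\times10^{-15}.\;}\tag{28}
$$

The exotic emission lags discussed in Ref. [17] would weaken this by two orders of magnitude.

The exclusion of percent-level couplings does not depend on counting gamma rays as part of the photon gas. Radio emission from the same merger, at frequencies within the CMB spectrum, was detected after sixteen days [21].

#### 2. Neutrinos

Relic neutrinos may be nonrelativistic today, and their pressure can then be much smaller than that of supernova neutrinos. Screening matters more in this case. We assume the following.

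- The masses satisfy $m\le0.1$ eV.
- Along the intergalactic path, the relic tensor lies between one half and twice its homogeneous value.
- The path-averaged density of all other neutrinos is at most $0.05\,{\rm eV\,cm^{-3}}$, twice the estimate of Ref. [20].

The last assumption implies $\rho_x\le0.1\,{\rm eV\,cm^{-3}}$ on at least half of the path, however intermittent or anisotropic the sources are. We take $\bar T$ to be half the homogeneous relic tensor, so the constant 1 in (27) is replaced by 4.

One mass eigenstate has $112\,{\rm cm^{-3}}$ particles, with mean squared momentum $12.9\,(1.68\times10^{-4}\,{\rm eV})^2$. For $m=0.1$ eV this gives

$$
\bar\rho=5.6\ {\rm eV\,cm^{-3}},\qquad \bar p=6.8\times10^{-5}\ {\rm eV\,cm^{-3}},\qquad w^{-1/4}\simeq17,\qquad \kappa\le1.5\times10^3.
$$

Thus $\kappa^{-3/4}(w^{3/4}+w^{-1/4})\ge0.07$. This factor grows as $m^{-1/4}$ for lighter nonrelativistic neutrinos and is about $0.2$ for massless ones. It does not decrease if the three eigenstates are combined in one determinant, or if all densities are scaled back to the redshift of the source.

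The path average of (26) therefore exceeds $8\times10^{-3}|\beta_\nu|$. The photon speed is already fixed by (28), so

$$
\boxed{\;|\lambda_\nu|\lesssim10^{-9}.\;}\tag{29}
$$

This limit is conditional on the blazar association. A 150-day window would weaken it by a factor of 15 [19].

The familiar comparison of neutrino and photon arrival times from SN 1987A cannot simply be substituted. That burst had $\rho_x\sim10^7\,{\rm eV\,cm^{-3}}$ even at Earth. Then $\kappa$ can reach $10^{11}$, and the burst screens itself.

#### 3. The sound horizon and the Hubble tension

In the scale-free model, the equivalent number of neutrino species is $N_{\rm eq}\simeq3.044+5.8\lambda_\gamma+4.0\lambda_\nu$ [4]. The fractional change of $H(z)$ is at most $\frac12\,3^{1/4}\max|\lambda_{\rm r}|$ at every redshift. Equations (28) and (29) therefore imply

$$
|N_{\rm eq}-3.044|\lesssim5\times10^{-9},\qquad \frac{|\delta r_s|}{r_s}\lesssim10^{-9}.\tag{30}
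$$

The best fit of Ref. [4] has an excess of $0.124$ species. The scale-free model thus cannot ease the Hubble tension. The photon limit alone already excludes that best fit.

#### 4. Power-law models

For $f\propto D^n$ in the action (2), the coupling in (7) runs as $\beta\propto D^{n-1/4}$. Equation (14) still holds with $\rho$ replaced by $\varepsilon$, and (26) holds with the local value of $\beta$.

Define $\xi=(D/D_0)^{1/16}$, where $D_0$ is the determinant that the relic species would have today if it were massless and uncoupled. While the species is relativistic and conserves its entropy, (8) and (14) give

$$
\xi=(1+z)\left(\frac{4c^{3/2}}{1+3c^2}\right)^{1/4},\qquad \beta\propto\xi^{16n-4}.\tag{31}
$$

For $|\beta|\le1$, $\xi$ is within 4% of $1+z$. On the path segments used above, $\det\bar T\le D\le T_{00}(\sum_iT_{ii}/3)^3$, which places $\xi$ between $0.4$ and $3$ for both species.

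If $n\le1/4$, then $|\beta|$ does not increase with $\xi$. The limits (28) and (29) apply to $\beta$ throughout the early universe, and the coupling is negligible there.

If $n>1/4$, the limits give $|\beta|\lesssim10^{-9}$ at $\xi=0.4$. We also require $|\beta|\le1$ at $\xi=4\times10^8$, during BBN. This is a weak requirement, since $\beta=1$ and $\beta=-1$ multiply the enthalpy by $5.2$ and $0.34$. Because $\ln|\beta|$ is linear in $\ln\xi$, the two endpoint bounds imply

$$
|\beta_{\rm r}|\lesssim2.5\times10^{-9}\,(1+z)\tag{32}
$$

between BBN and recombination, for every such $n$. The coupling is then below about $10^{-4}$ for $z<4\times10^4$, and below $3\times10^{-6}$ at last scattering.

A steep power law can nevertheless change the neutrino abundance. Suppose that neutrinos decouple instantaneously at temperature $\vartheta_d$ and scale factor $a_d$, when the speeds are $c_\gamma$ and $c_\nu$. Suppose also that electrons have no determinant coupling.

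The comoving neutrino momenta are conserved after decoupling. Once the speeds have relaxed to unity, the neutrino temperature therefore satisfies $a\vartheta_\nu=a_d\vartheta_d/c_\nu$. Entropy conservation in the plasma gives

$$
2\,(a\vartheta_\gamma)^3=\left(2c_\gamma^{-3}+\tfrac72\right)(a_d\vartheta_d)^3.
$$

Inserting both relations into $N_{\rm eff}=3\,(11/4)^{4/3}(\vartheta_\nu/\vartheta_\gamma)^4$, we obtain

$$
N_{\rm eff}=\frac{3}{c_\nu^{4}}\left(\frac{11}{7+4c_\gamma^{-3}}\right)^{4/3}.\tag{33}
$$

For example, $c_\gamma=1$ and $c_\nu=0.99$, corresponding to $\beta_\nu=0.023$ at decoupling, give $\Delta N_{\rm eff}=0.12$. This matches the excess preferred in Ref. [4]. Since $\xi\sim10^{10}$ at decoupling, any $n\ge3/8$ reduces this coupling below $10^{-20}$ today, well inside (29). By recombination such a model is ordinary $\Lambda$CDM with free-streaming neutrinos, the value (33) of $N_{\rm eff}$, and possibly altered light-element abundances.

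## V. Concluding remarks and outlook

We have extended the determinant coupling from perfect fluids to general distribution functions. In local equilibrium the extension reproduces the scale-free equations of Ref. [4] exactly. It also supplies the higher multipole equations and the causality condition, neither of which a fluid treatment can determine.

The physical result is Eq. (9): an algebraic EMT coupling changes the gravitating enthalpy of thermal radiation only by changing the speed of its quanta. For the determinant, this change of speed has a fixed sign and its screening is bounded by (24). Arrival times then limit the scale-free couplings to about $10^{-14}$ for photons and, given the blazar association, $10^{-9}$ for neutrinos.

Among power laws, only $n>1/4$ can still matter in the early universe. We have not confronted these models with light-element abundances or supernova cores, where the coupling can be large. Both tests require collision terms for particles that propagate on different optical metrics, for which Eqs. (5) and (6) are the starting point.

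## References

[1] T. Harko, F. S. N. Lobo, S. Nojiri and S. D. Odintsov, Phys. Rev. D **84**, 024020 (2011).

[2] Ö. Akarsu, N. Katırcı, S. Kumar, R. C. Nunes and M. Sami, arXiv:1807.01588.

[3] H. Azri and S. Nasri, Phys. Lett. B **836**, 137626 (2023).

[4] H. Azri, K. Gültekin and A. K. E. Tee, *Enhanced Gravitational Effects of Radiation and Cosmological Implications*, arXiv:2509.17384.

[5] Ö. Akarsu, M. Bouhmadi-López, N. Katırcı, E. Nazari, M. Roshan and N. M. Uzun, arXiv:2306.11717.

[6] O. Lacombe, S. Mukohyama and J. Seitz, arXiv:2311.12925.

[7] T. Harko, M. A. S. Pinto and S. Shahidi, arXiv:2408.13594.

[8] L. McGough, M. Mezei and H. Verlinde, arXiv:1611.03470.

[9] S. Ebert, C. Ferko and Z. Sun, arXiv:2304.08723.

[10] I. Bandos, K. Lechner, D. Sorokin and P. K. Townsend, Phys. Rev. D **102**, 121703 (2020).

[11] J. I. Latorre, P. Pascual and R. Tarrach, Nucl. Phys. B **437**, 60 (1995).

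[12] G. Baym and S. A. Chin, Nucl. Phys. A **262**, 527 (1976).

[13] L. V. Delacrétaz, S. D. Chowdhury and U. Mehta, arXiv:2501.02073.

[14] J. Sakstein and B. Jain, arXiv:1710.05893.

[15] Ö. Akarsu, B. Bulduk and N. Katırcı, arXiv:2608.23447.

[16] C.-P. Ma and E. Bertschinger, Astrophys. J. **455**, 7 (1995).

[17] B. P. Abbott *et al.*, Astrophys. J. Lett. **848**, L13 (2017), arXiv:1710.05834.

[18] M. G. Aartsen *et al.*, Science **361**, eaat1378 (2018).

[19] J. Ellis, N. E. Mavromatos, A. S. Sakharov and E. K. Sarkisyan-Grinbaum, arXiv:1807.05155.

[20] E. Vitagliano, I. Tamborra and G. Raffelt, arXiv:1910.11878.

[21] G. Hallinan *et al.*, Science **358**, 1579 (2017).
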